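# A short proof that the Milnor fibre signature is not semicontinuous

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kerner and Némethi showed that the signature of the Milnor fibre can increase in a degeneration of Newton non-degenerate surface singularities, asymptotically by one twelfth of the Milnor number. We give an elementary proof with the same constant. Completing squares turns every member of the family $x^3+y^2+2yz^n+2txy$ into a sum of three powers, whose signature is given by a classical count. No Hodge theory, resolution or Newton diagram formula is needed.

## 1. Introduction

Let $f\colon(\mathbb C^3,0)\to(\mathbb C,0)$ have an isolated critical point, and let $F$ be its Milnor fibre. Write $\mu_+,\mu_0,\mu_-$ for the numbers of positive, zero and negative entries in a diagonalization of the intersection form on $H_2(F;\mathbb R)$. The Milnor number is $\mu=\mu_++\mu_0+\mu_-$, and the signature is $\sigma=\mu_+-\mu_-$. These numbers do not depend on the choice of local holomorphic coordinates.

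The germ $f$ is *Newton non-degenerate* if, for each compact face of its Newton polyhedron, the sum of the terms of $f$ on that face defines a hypersurface with no singular point in $(\mathbb C^*)^3$.

### Known results

Durfee [4, Conjecture 5.4] asked whether $\sigma(f_0)\le\sigma(f_t)$ for small $t$ in every holomorphic family of isolated singularities. The question concerns families in which the singular point does not split.

Kerner and Némethi [7] proved that the answer is no, even if every $f_t$ is Newton non-degenerate. They also proved that the increase $\sigma(f_0)-\sigma(f_t)$ can be any positive integer $k$, with
$$k\sim\mu(f_0)/12\sim\mu(f_t)/9\qquad(k\to\infty,\ t\ne0).$$
Their family for this purpose [7, Proposition 4.1] is
$$txyz+x^{3k+3}y+x^{k+1}yz+z^2x+y^2z,$$
with Milnor number $12k+11$ for $t=0$ and $9k+11$ for $t\neq0$.

Theirs is the only proof I know of in the literature. It rests on four results:

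- Kouchnirenko's formula for $\mu$;
- Steenbrink's description of $(\mu_+,\mu_0,\mu_-)$ through the mixed Hodge structure on the vanishing cohomology;
- M. Saito's computation of the spectrum from the Newton diagram;
- a formula for the number of Jordan blocks of size two of the monodromy for the eigenvalue $1$.

### What is new

We prove their theorem, including its quantitative form, with a different family for which none of these four results is needed.

**Theorem.** *Let $k\ge1$ and $n=3k+1$, and put*
$$f_t=x^3+y^2+2yz^n+2txy .$$
*For every $t\in\mathbb C$, the germ $f_t$ is Newton non-degenerate, and the origin is the only singular point of the surface $\{f_t=0\}\subset\mathbb C^3$. The invariants at the origin are:*

| | $\mu$ | $\mu_+$ | $\mu_0$ | $\mu_-$ | $\sigma$ |
|---|---|---|---|---|---|
| $t=0$ | $12k+2$ | $2k$ | $0$ | $10k+2$ | $-8k-2$ |
| $t\ne0$ | $9k+2$ | $0$ | $0$ | $9k+2$ | $-9k-2$ |

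*In particular, for $t\ne0$,*
$$\sigma(f_0)-\sigma(f_t)=k=\frac{\mu(f_0)-2}{12}=\frac{\mu(f_t)-2}{9}.$$

Thus each increase $k$ is attained with smaller Milnor numbers than in the family of [7] above. Moreover, the general member is the rational double point $A_{9k+2}$, and every member has monodromy of finite order.

The underlying deformation of plane curves is known. After a change of coordinates, $f_t$ is the suspension of $x^3-(tx+z^n)^2$. This is a case of a deformation found by Feller [5, Proposition 23] in his study of adjacency of torus knots. According to [2, §4], it builds on ideas of Ishikawa, Nguyen and Oka. Our observation is that this suspension has a form that is Newton non-degenerate for all $t$ at once, and that its signature increases at the Kerner–Némethi rate. We prove directly everything we need about the deformation.

### The classical input

We use one standard formula, due to Brieskorn [3]. Section 3 recalls how it follows in a few lines from Pham's intersection matrix.

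**Brieskorn's count.** *For $x^a+y^b+z^c$ with $a,b,c\ge2$, consider the sums*
$$s=\frac pa+\frac qb+\frac rc,\qquad 0<p<a,\quad 0<q<b,\quad 0<r<c,$$
*where $p,q,r$ are integers. Then $\mu_+$, $\mu_0$, $\mu_-$ are the numbers of triples $(p,q,r)$ for which $\sin\pi s$ is positive, zero, negative, respectively.*

## 2. Proof of the theorem

**Step 1. Non-degeneracy and the singular locus.** Let $g=P+Q+R+S$, where $P,Q,R,S$ are constant multiples, possibly zero, of $x^3$, $y^2$, $yz^n$, $xy$. At a singular point of $\{g=0\}$, the functions $g$, $xg_x$, $yg_y$, $zg_z$ vanish:
$$P+Q+R+S=0,\qquad 3P+S=0,\qquad 2Q+R+S=0,\qquad nR=0 .$$
The last three equations give $R=0$, $P=-S/3$ and $Q=-S/2$. The first then gives $S/6=0$. So all four terms vanish at that point.

If $g$ is not the zero polynomial, this cannot happen in $(\mathbb C^*)^3$. Every face polynomial of $f_t$ is such a $g$, so $f_t$ is Newton non-degenerate.

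For $g=f_t$, the vanishing of $P$ and $Q$ gives $x=y=0$. Then $0=g_y=2z^n$ gives $z=0$. So the origin is the only singular point.

**Step 2. Completing squares.** Put $w=tx+z^n$ and $u=y+w$. Then
$$f_t=u^2+x^3-w^2 .$$
For $t=0$, the functions $(u,x,z)$ are coordinates, and $f_0=u^2+x^3-z^{2n}$. After rescaling $z$, the germ $f_0$ is a sum of powers with exponents $(2,3,2n)$.

For $t\ne0$, the functions $(u,w,z)$ are coordinates, and $tx=w-z^n$. The function $e=w-3z^n-t^3$ is a unit at the origin, and
$$
t^3(x^3-w^2)=ew^2+3wz^{2n}-z^{3n}
=e\Bigl(w+\frac{3z^{2n}}{2e}\Bigr)^2-\Bigl(1+\frac{9z^n}{4e}\Bigr)z^{3n}.
$$
Put $v=w+3z^{2n}/(2e)$. Then $(u,v,z)$ are local coordinates, and
$$f_t=u^2+(\text{unit})\,v^2+(\text{unit})\,z^{3n}.$$
Absorb roots of the two units into $v$ and $z$. The germ $f_t$ becomes a sum of powers with exponents $(2,2,3n)$.

**Step 3. Counting.** For the exponents $(2,2,3n)$ there are $3n-1=9k+2$ sums, namely $s=1+r/(3n)$. They all lie in $(1,2)$, where $\sin\pi s<0$. This gives the second row of the table.

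For the exponents $(2,3,2n)$, put $m=2n=6k+2$. There are $2(m-1)=12k+2$ sums, namely
$$\frac56+\frac rm\quad\text{and}\quad\frac76+\frac rm,\qquad 0<r<m .$$
The first lies in $(0,1)$ when $r<m/6$, and the second lies in $(2,3)$ when $m-r<m/6$. Since $m/6=k+\frac13$, each case occurs exactly $k$ times, and all remaining sums lie in $(1,2)$. Hence $(\mu_+,\mu_0,\mu_-)=(2k,0,10k+2)$. This gives the first row. ∎

## 3. Derivation of Brieskorn's count

This section is classical and is included for completeness. Let $L_m$ be the $(m-1)\times(m-1)$ matrix with $1$ on the diagonal, $-1$ immediately above it, and $0$ elsewhere. By Pham's description of the Milnor fibre of $x^a+y^b+z^c$ ([8]; see also [1, §2]), its intersection matrix in a suitable basis is
$$-(L+L^{T}),\qquad L=L_a\otimes L_b\otimes L_c .$$

On $\mathbb C^{\mathbb Z/m}$ consider the sesquilinear form
$$\ell(\xi,\eta)=\sum_{j\in\mathbb Z/m}\overline{\xi_j}\,(\eta_j-\eta_{j+1}).$$
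It vanishes if either argument is constant, so it descends to the quotient by the constant vectors. In the basis of this quotient given by the unit vectors numbered $1,\dots,m-1$, its matrix is $L_m$.

The vectors $\varphi_r=(e^{2\pi i rj/m})_j$, for $0<r<m$, form another basis of the quotient. They satisfy $\ell(\varphi_r,\varphi_{r'})=0$ for $r\ne r'$, and
$$\ell(\varphi_r,\varphi_r)=m\bigl(1-e^{2\pi ir/m}\bigr)=2m\sin(\pi r/m)\cdot(-i)\,e^{\pi ir/m}.$$

Taking tensor products, we get an invertible matrix $\Phi$ such that $D=\Phi^*L\Phi$ is diagonal. Its entry at $(p,q,r)$ is a positive multiple of $(-i)^3e^{\pi is}=ie^{\pi is}$. Since $L$ is real,
$$-\Phi^*(L+L^T)\Phi=-(D+D^*).$$
The diagonal entries of this matrix are positive multiples of $-\operatorname{Re}(ie^{\pi is})=\sin\pi s$. Sylvester's law of inertia gives the count. ∎

## 4. Two remarks

Neither remark is needed for the theorem.

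**Jordan blocks are not necessary.** In [7] the failure of semicontinuity is attributed to the Jordan blocks of the monodromy for the eigenvalue $1$. In our family every germ is a sum of powers in suitable coordinates. Its monodromy therefore has finite order, with eigenvalues $e^{2\pi is}$. No sum $s$ in Step 3 is an integer, so $1$ is not even an eigenvalue.

**A variant with cusps.** The general members of the non-splitting families in [7] are cusp singularities $T_{p,q,r}=\{xyz+x^p+y^q+z^r=0\}$, where $1/p+1/q+1/r<1$. These have $(\mu_+,\mu_0,\mu_-)=(1,1,p+q+r-3)$ by [6]. The same idea gives examples of this kind too. Let $m=3k+4$ and
$$h_t=xy(x+y+tz)+z^m .$$
Call the terms $P=x^2y$, $Q=xy^2$, $R=z^m$ and $S=txyz$. The equations of Step 1 now give $P=Q=-S/3$, $R=-S/m$ and $(\frac13-\frac1m)S=0$. As before, $h_t$ is Newton non-degenerate. A singular point of $\{h_t=0\}$ has $z=0$, and $(x,y)$ is then a critical point of $xy(x+y)$, so the point is the origin.

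The germ $h_0$ is linearly equivalent to $x^3+y^3+z^m$. Brieskorn's count gives $(\mu_+,\mu_0,\mu_-)=(2k+2,0,10k+10)$.

For $t\ne0$, put $w=x+y+tz$, so that $h_t=xyw+t^{-m}(w-x-y)^m$. A term of degree $d\ge m$ that is not a pure power has the form $xyM$, up to permuting the variables. The substitution $w\mapsto w-M$ removes it and changes nothing else in degree at most $d$. By finite determinacy, $h_t$ is thus equivalent to $xyw+e_1x^m+e_2y^m+e_3w^m$ with units $e_j$. Absorbing these units gives $e\,xyw+x^m+y^m+w^m$ with a unit $e$. Dividing each coordinate by $e^{1/(m-3)}$ identifies the surface germ with $T_{m,m,m}$.

Hence $\sigma(h_0)=-8k-8$, and $\sigma(h_t)=4-3m=-9k-8$ for $t\neq 0$. These are exactly the signatures in [7, Proposition 4.1].
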